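\documentclass[11pt]{amsart}
\usepackage{amssymb,times,hyperref}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\dotimes}{\otimes^{\mathbf{L}}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Conjecture}[theorem]{Conjecture}

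\begin{document}

\title{Derived Galois deformation rings at non-minimal level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granting the existence of Galois representations for torsion classes, Galatius and Venkatesh showed that the homology of an arithmetic group of minimal level is free over the homotopy ring of a derived deformation ring. They expected minimality to be unnecessary.

We study this for $\PGL_n$ over any number field, under conjectures of the same kind. The derived ring acts on the chain complex at every tame level, and its action on homology involves no choices. With a Whittaker level structure, the chain complex is free of rank one when the non-minimal primes have norm $1$ modulo $p$. At those primes the residual representation is arbitrary. No form of Ihara's lemma is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

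\section{Introduction}

\subsection{}
Let $Y$ be an arithmetic manifold, $\m$ a maximal ideal of its Hecke algebra, and $\rhobar$ the corresponding Galois representation over a finite field $k$ of characteristic $p$. Put $W=W(k)$. Galatius and Venkatesh \cite{GV} attach to $\rhobar$ a pro-simplicial ring $\cR$ whose $\pi_0$ is Mazur's deformation ring. Their main theorem \cite[Theorem 14.1]{GV} makes $H_*(Y,W)_\m$ a free graded module over $\pi_*\cR$. It assumes that torsion classes have Galois representations, and it requires the level to be minimal. They ask for an action on chains, and they expect that minimality can be dropped, even integrally \cite[\S 1.1 and Remark 1.1]{GV}.

The second problem is the harder one. At minimal level the patched deformation ring is regular, and freeness comes from the Auslander--Buchsbaum formula. At non-minimal level that ring is singular and reducible. The classical route to freeness is then Ihara's lemma, which is open for the arithmetic manifolds of $\PGL_n$ with $n>2$.

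One must also choose the right level structure. The Iwahori level used in \cite{GV} cannot work in general: an unramified generic representation has $n!$ independent Iwahori-fixed vectors and a Steinberg representation has one, so a congruence between two such forms destroys freeness even rationally. We use instead a \emph{Whittaker type}, a character $\psi$ of a compact open subgroup that occurs exactly once in each relevant generic representation (\S\ref{whittaker}). Where $\rhobar$ is tamely ramified, one can take a generic character of the pro-unipotent radical of the Iwahori subgroup.

Here is our result for $\PGL_n$ over a number field $F$, with $p>2n$. The level is divided into places $S_0$, including those above $p$, where a formally smooth deformation condition is imposed, and places $T$, where none is. The assumptions are listed in \S\ref{notation}, and the exact statement is Theorem \ref{main}.

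\begin{quote}
\emph{Main theorem.} Suppose that $\rhobar$ has big image. Assume the expected vanishing of homology outside the tempered range, and the existence of Galois representations with local--global compatibility (Conjecture \ref{conj}).

(i) For any $T$ and any level at $T$, the ring $\cR$ acts on the chain complex $C_*(Y,W)_\m$. The resulting action of $\pi_*\cR$ on homology is independent of the Taylor--Wiles primes used to construct it.

(ii) Suppose that every place of $T$ has norm $1$ modulo $p$, and that $\m$ comes from a cusp form with multiplicity one at $S_0$. Then $C_*(Y,\psi)_\m$ is a free $\cR$-module of rank one. In particular $H_*(Y,\psi)_\m$ is free of rank one over $\pi_*\cR$.
\end{quote}

Nothing is assumed in (ii) about $\rhobar$ or the cusp form at $T$. For example, $\rhobar$ may be trivial there, or wildly ramified. If $F$ contains the $p$th roots of unity and we use the ordinary condition at $p$, then \emph{no local hypothesis away from $p$ remains}. In the lowest degree, (ii) is an integral $\mathrm{R}=\mathrm{T}$ theorem and a mod $p$ multiplicity one theorem.

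For general $F$ this falls short of the full expectation. We do not prove freeness when a non-minimal place has norm different from $1$ modulo $p$; see \S\ref{limits}.

\subsection{Earlier work}
Cai \cite{Cai} extended the theorem of \cite{GV} to allow congruences, still with formally smooth local conditions. Molin \cite{Mol} obtained a free action for $\GL_n$ over CM fields with much weaker local hypotheses, but after inverting $p$. Independence of choices is proved in \cite[\S 15]{GV}, using the derived Hecke algebra, when there is no torsion and there are no congruences.

At non-minimal level, Iyengar, Khare and Manning \cite{IKM} prove freeness in the lowest degree for $\PGL_2$. They use a form of Ihara's lemma and a characteristic zero lift on a prescribed component, and their primes have norm different from $1$ modulo $p$, so their result and ours are complementary. For definite unitary groups, cases of Ihara's lemma have been obtained from Shimura varieties by Yang \cite{Yan} and Boyer \cite{Boy}. The latter treats norm $1$ modulo $p$ when $\rhobar$ is unramified with cyclic Frobenius.

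\subsection{Outline of the proof}
Patching gives a smooth representation $M$ of the group at $T$, over a complete intersection $R$. Its $\psi$-eigenspace $L$ is a maximal Cohen--Macaulay $R$-module, and we must show that $L$ is free.

The ring $R$ describes pairs of matrices with $\Phi\Sigma\Phi^{-1}=\Sigma^q$. Modulo $p$, and to first order in the characteristic polynomial of $\Sigma$, this equation says that $\Phi$ and $\Sigma$ commute. Diamond operators at $T$ make $L$ flat, to first order, over the space of characteristic polynomials. This forces $L$ to be locally free wherever the scheme of commuting pairs is smooth. The remaining points of the special fibre have codimension at least $4$ in $\Spec R$. So the rank of $L$ is the same on all components, and a single cusp form shows that it is one. Grothendieck's parafactoriality theorem then extends the line bundle over the missing points.

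Varying the nebentypus at primes of norm $1$ modulo $p$ is Taylor's device for avoiding Ihara's lemma \cite{Tay}, where it controls the support of the patched module. The comparison of the two matrix equations is used by Sempliner and Yang \cite{SY} to study the commuting scheme. Manning \cite{Man} introduced divisor classes into the study of patched modules of rank one. We patch with ultrafilters, following Scholze \cite{Sch} and Gee--Newton \cite{GN}.

\subsection{Overview of the paper}
Sections \ref{algebra}--\ref{freeness} are local and unconditional. \S\ref{algebra} collects commutative algebra, \S\ref{rings} describes the deformation rings, and \S\ref{freeness} proves the freeness theorem for $L$. Then \S\ref{notation} sets up the global problem, \S\ref{patching} carries out the patching, \S\ref{identification} proves the main theorem apart from the independence statement, and \S\ref{independence} proves that statement.

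Throughout, $n\ge2$ and $p>2n$. The finite field $k$ is taken large enough for the finitely many objects we fix to be defined over $k$ or $W$. The zero module counts as maximal Cohen--Macaulay.

\section{Some commutative algebra}\label{algebra}

The first lemma is a form of the lifting criterion of Auslander, Ding and Solberg \cite{ADS}.

\begin{Lemma}\label{lifting}
Let $B$ be a regular local $k$-algebra, and let $I$ be generated by a regular sequence $e_1,\dots,e_r$. Let $N$ be a finite $B/I^2$-module that is flat over $A=k[e_1,\dots,e_r]/(e_1,\dots,e_r)^2$. Then $N/IN$ has finite projective dimension over $B/I$.
\end{Lemma}

\begin{proof}
The ring $B/I^2$ is also flat over $A$. So a resolution of $N$ by finite free $B/I^2$-modules reduces to a resolution of $N/IN$ over $B/I$. Lift the differentials to matrices $\tilde d$ over $B$. Then $\tilde d^{\,2}=\sum e_i\tilde t_i$, where the $\tilde t_i$ can be taken to have entries in $I$. The reductions of the $\tilde t_i$ modulo $I$ are the Eisenbud operators, which therefore vanish. If $\kappa$ is the residue field, $\Ext^*_{B/I}(N/IN,\kappa)$ is finitely generated over the polynomial ring in these operators \cite[Theorem 3.1]{Eis}. Hence it is finite-dimensional.
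\end{proof}

Call a Noetherian local $\Q$-algebra \emph{nodal} if its completed strict henselization has the form
\[
\kappa[[a_1,b_1,\dots,a_s,b_s,u_1,\dots,u_t]]/(a_1b_1,\dots,a_sb_s),\qquad s,t\ge0.
\]
By Artin approximation, a scheme of finite type over a field that is nodal at its closed points is, \'etale locally, a product of plane nodes and an affine space. All its local rings are then nodal, as are those of any Noetherian scheme with a regular morphism to it.

\begin{Lemma}\label{parafactorial}
Let $B$ be a local complete intersection of dimension at least $4$, or a nodal ring of dimension $3$. A maximal Cohen--Macaulay $B$-module that is invertible on the punctured spectrum $U$ is free of rank one.
\end{Lemma}

\begin{proof}
The ring and the module have depth at least $2$, so each equals its sections over $U$. It is therefore enough to know that $\mathrm{Pic}(U)=0$. In the first case this is Grothendieck's theorem \cite[XI, 3.13]{SGA2}.

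In the second case freeness descends, so we may assume $B$ is the displayed ring. Induct on $s$; for $s=0$ the ring is factorial. Let $U',U'',U'''$ be the punctured spectra of $B/a_s$, $B/b_s$, $B/(a_s,b_s)$. There is an exact sequence
\[
1\to\mathcal O_U^\times\to\mathcal O_{U'}^\times\times\mathcal O_{U''}^\times\to\mathcal O_{U'''}^\times\to1 .
\]
Since $B/(a_s,b_s)$ has depth $2$, every unit on $U'''$ is a unit of that ring, and so lifts to $U'$. Thus $\mathrm{Pic}(U)$ injects into $\mathrm{Pic}(U')\times\mathrm{Pic}(U'')$, which vanishes by induction.
\end{proof}

\begin{Lemma}\label{groupflat}
Let $D$ be a finite abelian $p$-group. A $p$-torsion-free $W[D]$-module $N$ of finite flat dimension is flat.
\end{Lemma}

\begin{proof}
By a lattice we mean a $W[D]$-module that is finite free over $W$. By duality, any lattice $E$ embeds in a finite free $W[D]$-module with cokernel a lattice. Dimension shifting gives $\Tor_i(N,E)=0$ for all $i>0$ and all lattices $E$. It follows that $N\otimes E$ embeds in a sum of copies of $N$, and is $p$-torsion-free. If $E$ is an ideal, $N\otimes E\to N$ is injective after inverting $p$, hence injective.
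\end{proof}

\section{Local deformation rings when $q\equiv1$}\label{rings}

\subsection{Pairs of matrices}\label{pairs}
Let $m\le n$, and let $q>1$ be a prime power with $q\equiv1\pmod p$. Let $X(m,q)$ be the $W$-scheme of pairs $(\Phi,\Sigma)\in\GL_m^2$ with $\Phi\Sigma\Phi^{-1}=\Sigma^q$. It is reduced, flat, and a local complete intersection of relative dimension $m^2$ (\cite{He20}, \cite[Theorem 2.5]{Sho}).

At a geometric point, $\zeta\mapsto\zeta^q$ permutes the eigenvalues of $\Sigma$, which are therefore roots of unity of bounded order. An orbit has length $a<p$, and $(q^a-1)/(q-1)$ is prime to $p$. Hence
\begin{equation}\label{zeta}
\zeta^q=\zeta\quad\text{for every eigenvalue $\zeta$ of $p$-power order.}
\end{equation}

Now let $X=\prod_jX(m_j,q_j)$ be a finite product of such schemes. Put $H=\prod\GL_{m_j}$ and $r=\sum m_j$. Let $\mathcal C\subset H_k\times H_k$ be the scheme of commuting pairs. Let $\mathcal N$ be the open and closed subset of $X_k$ where $\Sigma$ is unipotent. At its points $\Sigma^p=1$, so $\mathcal N$ is also the subset of $\mathcal C$ where $\Sigma$ is unipotent.

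The scheme $\mathcal C$ is irreducible of dimension $\dim H+r$ \cite{Ger}. By the trace pairing, its tangent space at a pair has dimension $\dim H+\dim\mathfrak z$, where $\mathfrak z\subset\mathrm{Lie}\,H$ is the centralizer of the pair. Call a point \emph{regular} if $\dim\mathfrak z=r$. The regular points thus form the smooth locus of $\mathcal C$.

At a geometric point $y$ of $\mathcal N$, call the generalized eigenspaces $V_b$ of the various $\Phi_j$ the \emph{pieces} of $y$. Let $l_b$ be the number of Jordan blocks of $\Sigma$ on $V_b$. If $b$ belongs to the index $j$, put $X_b=X(\dim V_b,q_j)$. Let $H'=\prod_b\GL_{\dim V_b}\subset H$.

\begin{Lemma}\label{chart}
The map $H\times^{H'}\prod_bX_b\to X$ is \'etale at the point given by $y$ and its decomposition into pieces.
\end{Lemma}

\begin{proof}
We may assume there is one index $j$. Let $(\Phi,\Sigma)$ lift $y=(\bar\Phi,\bar\Sigma)$ to an Artin local ring $A$. The decomposition lifts uniquely to a $\Phi$-stable one, and we must show that $\Sigma$ preserves it. Let $O$ be the off-diagonal part of $\Sigma$, and $\mathfrak a$ the ideal generated by its entries. Modulo $\m_A\mathfrak a$ we have
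\[
\bar\Phi\,O\,\bar\Phi^{-1}=\sum_{i=0}^{q-1}\bar\Sigma^{i}\,O\,\bar\Sigma^{q-1-i}.
\]
The two sides are commuting operators applied to $O$. The right one is unipotent, because $q=1$ in $k$. The left one has no eigenvalue $1$ on off-diagonal matrices. So $\mathfrak a=\m_A\mathfrak a$, and $\mathfrak a=0$.
\end{proof}

The next count uses the stratification by Jordan type, as in \cite{Bar}.

\begin{Lemma}\label{codim}
A point $y\in\mathcal N$ has codimension at least $\sum_b(l_b-1)$ in $\mathcal N$. If $y$ is not regular, then some $l_b\ge2$, and the codimension is at least $2+\sum_b(l_b-1)$.
\end{Lemma}

\begin{proof}
Consider one piece $V$, over an algebraically closed field $\kappa$. Let $x$ be the nilpotent part of $\Phi$, and $w=\Sigma-1$. Write $V=\bigoplus_aE_a\otimes\kappa[w]/w^a$, so that $l=\sum\dim E_a$. Both $V/wV$ and $\ker w$ are identified with $\bigoplus E_a$. An endomorphism of the $\kappa[w]$-module $V$ acts on them by block triangular matrices of opposite shapes, with the same diagonal blocks. This gives a linear surjection
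\[
\End_{\kappa[w]}(V)\longrightarrow\mathfrak l\oplus\mathfrak u\oplus\mathfrak u^-,\qquad\mathfrak l=\textstyle\prod_a\End(E_a),
\]
where $\mathfrak l\oplus\mathfrak u$ records the action on $V/wV$, and $\mathfrak l\oplus\mathfrak u^-$ the action on $\ker w$.

An endomorphism is nilpotent exactly when its component in $\mathfrak l$ is, a condition of codimension $l$. So the commuting nilpotent pairs $(x,w)$, with $w$ of the given type, form a variety of dimension $(\dim V)^2-l$. Add one parameter for each eigenvalue of $\Phi$, and $\dim H/H'$ for the decomposition. The points with the same discrete invariants as $y$ then form a set of dimension at most $\dim H-\sum(l_b-1)$. Since $\mathcal N$ has pure dimension $\dim H$, the first claim follows.

If $V$ or its dual is cyclic over $\kappa[x,w]$, its endomorphism ring has dimension $\dim V$. So at a non-regular point there is a piece for which neither is cyclic. On that piece $l\ge2$, and $x$ fails to be regular nilpotent on $V/wV$ and also on $\ker w$. We claim this has codimension at least $2$ among nilpotent $x$. Non-regular elements have codimension at least $2$ in the nilpotent cone of $\mathfrak l$. If the component in $\mathfrak l$ is regular nilpotent, the two failures are proper closed conditions on $\mathfrak u$ and on $\mathfrak u^-$ separately.
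\end{proof}

\begin{Lemma}\label{nodes}
Suppose that all $l_b\le2$ at $y$. Then every characteristic zero generization of $y$ has an open neighbourhood in $X[1/p]$ whose local rings are nodal.
\end{Lemma}

\begin{proof}
By Lemma \ref{chart} it suffices to treat one piece. The generizations lie in the open set where each eigenvalue of $\Sigma$ has $p$-power order and at most two Jordan blocks. We compute the completed local ring at a $\overline\Q_p$-point of this set, up to formally smooth factors.

By \eqref{zeta}, $\Phi$ preserves the generalized eigenspaces of $\Sigma$, also in any infinitesimal deformation. So we may assume there is one eigenvalue $\zeta$. Writing $\Sigma=\zeta\exp N$, the equation becomes $\Phi N=qN\Phi$. Decompose by the eigenvalues $\alpha$ of $\Phi$ at our point. Then $N$ is a representation of the quiver with arrows $\alpha\to q\alpha$, which is a union of equioriented quivers of type $A$. The equation says that the graded map $h=(\alpha^{-1}\Phi)_\alpha$ satisfies $[h,N]=0$.

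Let $N_0$ be the value of $N$ at our point. The cokernel of $h\mapsto[h,N_0]$ is $\Ext^1(N_0,N_0)$. As $N_0$ is a sum of at most two interval modules, this has dimension at most one. If it vanishes, the scheme is smooth. Otherwise represent a generator by a map $E$ from one summand to the other. The line $N=N_0+uE$ is transverse to the orbit of $N_0$, so we may restrict to it. Over $\overline\Q_p[[u]]$ the cokernel of $h\mapsto[h,N]$ is generated by $E$. It is killed by $u$, because $[h,N]=\pm uE$ when $h$ is the projector onto one summand. In suitable bases the equations are therefore $uh_1=h_2=\dots=h_c=0$. They define a node times a smooth scheme.
\end{proof}

\subsection{Deformation rings}\label{defrings}
For the rest of this section and the next, $T$ is a finite set of places $v\nmid p$ whose norms satisfy $q_v\equiv1\pmod p$. Let $\Gamma_v$ be the Galois group of $F_v$, and fix arbitrary representations $\rhobar_v:\Gamma_v\to\GL_n(k)$. Let $R$ be a power series ring over the completed tensor product of their framed deformation rings. Let $d_v$ be the $p$-part of $q_v-1$.

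Fix $v$. Let $P_v$ be the kernel of the map from inertia onto $\Z_p$. Choose an arithmetic Frobenius $\phi$, and a generator $t$ of a pro-$p$ Sylow subgroup of inertia. Let the $\tau_j$ represent the $\Gamma_v$-orbits of irreducible constituents of $\rhobar_v|_{P_v}$. As $p>n$, the stabilizer $\Gamma_j$ of $\tau_j$ contains inertia. Let $f_j$ be its index, and put $n_j=f_j\dim\tau_j$. By \cite[2.4.11--2.4.13]{CHT}, $\tau_j$ lifts and extends to a representation $\tilde\tau_j$ of $\Gamma_j$ over $W$ whose determinant has order prime to $p$, and every deformation of $\rhobar_v$ is uniquely of the form
\[
\bigoplus_j\Ind_{\Gamma_j}^{\Gamma_v}(\tilde\tau_j\otimes\rho_j).
\]
Here $\rho_j$ is an arbitrary deformation of a representation of $\Gamma_j/P_v$, of dimension $m_j$ say. Put
\[
\Phi_j=\rho_j(\phi^{f_j}),\qquad\Sigma_j=\rho_j(t^{n_j}),\qquad q_j=q_v^{f_j}.
\]

Let $j$ now run over the indices for all $v\in T$, and form $X$ as in \S\ref{pairs}. Framing both the deformations and the $\rho_j$ gives a ring formally smooth over both framed rings. So, after adjoining more variables, which will be harmless, \emph{$R$ is a power series ring over the completed local ring of $X$ at a point of $\mathcal N$}. In particular $R$ is a reduced, $W$-flat complete intersection, and $\Spec R\to X$ is a regular morphism.

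We call a prime of $R/p$ regular if its image in $\mathcal N$ is. The maximal ideal is regular exactly when
\begin{equation}\label{regular}
\dim\End_{\Gamma_v}(\rhobar_v)=\mathrm{length}(\rhobar_v)\quad\text{for all }v\in T.
\end{equation}

\subsection{Generic points}\label{generic}
Let $G=\prod_{v\in T}\GL_n(F_v)$. We use the Tate normalization $\rec$ of the local Langlands correspondence, which commutes with automorphisms of $\mathbb C$. For a minimal prime $\eta$ of $R$, let $\Omega_\eta$ be an algebraic closure of the residue field. Let $\pi_\eta$ be the irreducible $\Omega_\eta$-representation of $G$ attached to the Weil--Deligne representations at $\eta$.

By \eqref{zeta}, the constituents of $\rho_j$ at $\eta$ are characters $\theta$ with $\theta(t)\in\mu_{d_v}$. Each gives an irreducible constituent $\Ind(\tilde\tau_j\otimes\theta)$ of the parameter, of dimension $n_j$. Since $\theta$ extends to the Weil group of $F_v$, this constituent is the twist of $\Ind\,\tilde\tau_j$ by a character of $p$-power order on inertia. If $\Phi_j$ and $\Sigma_j$ act on $\theta$ by $\alpha$ and $\zeta$, its determinant is given by
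\begin{equation}\label{det}
t\mapsto\zeta,\qquad\phi\mapsto c_j\alpha^{\dim\tau_j},
\end{equation}
for a constant $c_j\in W^\times$. In particular every $\pi_\eta$ has cuspidal support on the same Levi subgroup
\[
G_0=\prod_j\GL_{n_j}(F_v)^{m_j}\subset G,
\]
which has $r$ factors.

Each $\eta$ is contained in a prime $\xi$ minimal over $pR$. Fix such a $\xi$. It lies over a generic point of $\mathcal N$, where all $l_b=1$ by Lemma \ref{codim}. Let $W'$ be obtained from $W$ by adjoining all the $\mu_{d_v}$, with uniformizer $\varpi$. Let $R'$ be the strict henselization of $R_\xi\otimes_WW'$. This ring is reduced and one-dimensional, and by Lemma \ref{chart} the decomposition into pieces lifts to it. Part (a) below is close to the results of \cite{Sho2}.

\begin{Lemma}\label{branches}
Let $g=(g_b)$ range over families of monic polynomials, where $g_b$ has degree $\dim V_b$ and all roots in $\mu_{d_v}$. Let $R'_g$ be the largest quotient of $R'$ on which $\Sigma|_{V_b}$ has characteristic polynomial $g_b$ for every $b$.
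\begin{itemize}
\item[(a)] Each $R'_g$ is a discrete valuation ring with uniformizer $\varpi$. These are exactly the quotients of $R'$ by its minimal primes.
\item[(b)] At the generic point of $R'_g$, the representation $\pi_\eta$ is generic. It is induced from essentially square-integrable representations on distinct cuspidal lines, one for each pair $(b,\zeta)$ with $g_b(\zeta)=0$. The length of the segment is the multiplicity of the root.
\item[(c)] Let $\bar\alpha_b$ be the residual eigenvalue of $\Phi$ on $V_b$. The elements $\bar z_b=c_j\bar\alpha_b^{\dim\tau_j}$ are distinct.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Cyclic matrices $\Sigma$ with characteristic polynomial $g_b$ form a smooth $W'$-scheme. Near our point $\Sigma^{q_j}$ is another such matrix, and the $\Phi$ conjugating one into the other form a torsor under the centralizer, which is smooth. So $g$ cuts out a smooth $W'$-scheme in the chart of Lemma \ref{chart}. Hence $R'_g$ is flat over $W'$, and $R'_g/\varpi$ is regular of dimension zero. By \eqref{zeta}, every minimal prime of $R'$ determines some $g$.

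(b) As $\Sigma|_{V_b}$ is cyclic, it has one Jordan block for each $\zeta$. This gives the segments. Two of them on the same cuspidal line would have the same $j$ and $\zeta$, and eigenvalues of $\Phi_j$ differing by a power of $q_j$. Since $q_j\equiv1$, they would have the same $b$. The segments are thus unlinked, and \cite[Theorem 9.7]{Zel} applies.

(c) The matrices $\Phi|_{V_b}$ can be scaled independently. So at a generic point of $\mathcal N$ the $\bar\alpha_b$ are algebraically independent over $k$.
\end{proof}

\section{A freeness theorem}\label{freeness}

\subsection{Whittaker types}\label{whittaker}
Let $v$ have residue characteristic $\ell$. A \emph{Whittaker type} at $v$ is an open pro-$\ell$ subgroup of $\GL_n(\mathcal O_v)$ with a smooth $W^\times$-valued character, trivial on scalars, satisfying the following condition. In characteristic zero, the character occurs exactly once in every irreducible generic representation whose parameter kills the kernel of $\rhobar_v$ on wild inertia.

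Such types exist. A generic representation is induced from essentially square-integrable ones, so the representations in question have only finitely many restrictions to $\GL_n(\mathcal O_v)$. Rodier's approximation of the Whittaker model by characters of deep congruence subgroups (\cite{Rod}, \cite{MW}, and \cite{Var} for $\ell=2$) therefore supplies one character that works for all of them. If $\rhobar_v$ is tame, a generic character of the upper unipotent group over the residue field will do, by the multiplicity one property of the finite Gelfand--Graev representation.

Fix a Whittaker type at each $v\in T$, and let $\psi$ be their product. Passing to the $\psi$-eigenspace $M^\psi$ of a smooth $W[G]$-module is projection onto a direct summand.

\subsection{Statement}
Let $D\subset G$ be the group of diagonal matrices with entries in $\mu_{d_v}(F_v)$ at $v$.

\begin{Definition}\label{family}
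A \emph{Cohen--Macaulay family} is a smooth $R[G]$-module $M$ such that:
\begin{itemize}
\item[(a)] $M^U$ is a finite maximal Cohen--Macaulay $R$-module, for every compact open $U$ of pro-order prime to $p$;
\item[(b)] $M$ is flat over $W[D]$;
\item[(c)] for each minimal prime $\eta$, every irreducible subquotient of $M\otimes_R\Omega_\eta$ is isomorphic to $\pi_\eta$.
\end{itemize}
\end{Definition}

Let $m_\eta$ be the length of $M\otimes_R\Omega_\eta$. Since $\pi_\eta$ is generic, $m_\eta$ is also the rank of $M^\psi$ at $\eta$.

\begin{theorem}\label{local}
Let $M$ be a Cohen--Macaulay family. Then $m_\eta=m$ is independent of $\eta$. If $m\le1$, or if \eqref{regular} holds, then $L=M^\psi$ is a free $R$-module of rank $m$.

The same is true with $\PGL_n$ in place of $\GL_n$, and deformation rings with determinant $\epsilon^{-n(n-1)/2}$, where $\epsilon$ is the cyclotomic character.
\end{theorem}

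We first dispose of the last sentence. Let $M$ be a family for $\PGL_n$ over the fixed-determinant ring $R^0$. As $p\nmid n$, twisting identifies $R$ with the completed tensor product of $R^0$ and the universal deformation rings of the trivial characters. Form $M\otimes_{R^0}R$, and twist the action of $G$ by the universal character composed with $\det$. Properties (a) and (c) are preserved. So is (b): the group $D$ is the product of its scalars and its determinant one subgroup, and $R$ is the group ring of the scalars over a power series ring over $R^0$. Freeness descends along $R^0\to R$. Similarly, adjoining variables to $R$ affects neither the hypotheses nor the conclusion.

\subsection{Jacquet modules}
For a smooth $W[G]$-module $E$, put $\J(E)=\bigoplus_PE_{N_P}$. The sum is over the parabolic subgroups with Levi factor $G_0$, and the Jacquet modules are unnormalized. This functor is exact and commutes with colimits.

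\begin{Lemma}\label{conservative}
Let $E$ be a subquotient of a direct sum of copies of $M$. If $\J(E)=0$, then $E=0$.
\end{Lemma}

\begin{proof}
We may treat one place at a time, and extend scalars to $W(\bar k)$. By Helm \cite[\S 11]{He16}, the category of smooth $W(\bar k)[\GL_n(F_v)]$-modules is a product of blocks. They are indexed by inertial classes of pairs consisting of a Levi subgroup and a supercuspidal $\bar k$-representation. An irreducible representation, in either characteristic, lies in the block given by its mod $p$ inertial supercuspidal support.

An integral cuspidal representation has irreducible cuspidal reduction. Moreover, when $q_v\equiv1$, a cuspidal $\bar k$-representation of $\GL_a(F_v)$ is supercuspidal unless $p\mid a$ \cite[III.1.1, III.5.14]{Vig}. As $p>n$, every irreducible object of a block therefore has cuspidal support on the Levi subgroup of that block. So it has a nonzero Jacquet module for some parabolic with that Levi factor.

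By (a), $M$ embeds in $\bigoplus_\eta M\otimes\Omega_\eta$. By (c), it thus lies in the product of the blocks with Levi subgroup $G_0$. So does $E$. If $E\ne0$, apply $\J$ to a simple subquotient.
\end{proof}

For each factor $i$ of $G_0$, let $t_i$ and $\phi_i$ be the scalar matrices in that factor corresponding to $t$ and $\phi$ under class field theory. The $t_i$ generate a subgroup $D_0\subset D$, the product of cyclic groups of orders $d_v$. Each $N_P$ is a union of compact groups of pro-order prime to $p$, normalized by $D_0$. So $M_{N_P}$ is a filtered colimit of $W[D_0]$-summands of $M$, and
\begin{equation}\label{Jflat}
\J(M)\text{ is flat over }W[D_0].
\end{equation}
An irreducible subquotient of $\J(\pi_\eta)$ matches the factors $i$ with the characters $\theta$ of \S\ref{generic}. On it, $t_i$ and $\phi_i$ act by the two values in \eqref{det}, the second multiplied by an integral power of $q_v$.

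For each $v$, let $f_v(Y)$ be the universal monic polynomial whose degree $r_v\le n$ is the number of factors of $G_0$ at $v$. Let $\Lambda=W[e_1,\dots,e_r]$ be the ring generated by the coefficients of all the $f_v$, and put $I=(e_1,\dots,e_r)$. Define $\Lambda\to R$ and $\Lambda\to W[D_0]$ by
\[
f_v\mapsto\prod_{j\text{ at }v}\det(Y+1-\Sigma_j),\qquad f_v\mapsto\prod_{i\text{ at }v}(Y+1-t_i).
\]
\emph{The two resulting actions of $\Lambda$ on $\J(M)$ coincide.} Indeed, this can be checked on each $\J(M\otimes\Omega_\eta)$. There $D_0$ acts semisimply, through the characters just described.

\begin{Lemma}\label{flat}
\begin{itemize}
\item[(a)] Let $A$ be a $\Lambda$-algebra over which $f_v$ divides $(1+Y)^{d_v}-1$ for every $v$. Then $M\otimes_\Lambda A$ is flat over $A$.
\item[(b)] The module $L_1=L/(p,I)L$ is maximal Cohen--Macaulay over $R/p$.
\end{itemize}
\end{Lemma}

\begin{proof}
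(a) Over $A$, the relations $t_i^{d_v}=1$ follow from $f_v(t_i-1)=0$. So $W[D_0]\otimes_\Lambda A$ is the base change of a polynomial ring in the $t_i$ over its ring of symmetric functions at each place. It is therefore free over $A$. By \eqref{Jflat}, $\J(M\otimes_\Lambda A)$ is flat over $A$. Thus $\J$ kills every $\Tor_1^A(M\otimes_\Lambda A,E)$, and Lemma \ref{conservative} applies.

(b) Define the depth of any $R$-module as the least $i$ with $\Ext^i_R(k,-)\ne0$. These functors commute with $\J$ and with $U$-invariants, so $\J(M/p)$ has depth at least $\dim R-1$. By \eqref{Jflat}, both $\J(M/p)$ and $\J(M/(p,I)M)$ are finite iterated extensions of the single module $\J(M)\otimes_{W[D_0]}k$. Such an extension has the same depth as that module, so the two depths are equal. By Lemma \ref{conservative}, $M/(p,I)M$ has depth at least $\dim R-1$. Hence so does its summand $L_1$.
\end{proof}

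\subsection{The regular locus}
Put $R_1=R/(p,I)$. It has the same primes as $R/p$.

\begin{Proposition}\label{locfree}
On the set of regular primes, $L_1$ is locally free over $R_1$ of constant rank.
\end{Proposition}

\begin{proof}
Let $B$ be obtained from $\mathcal C$ as $R$ is from $X$, by completing and adjoining variables. Modulo $(p,I^2)$, the Cayley--Hamilton theorem gives $(\Sigma_j-1)^{2n}=0$ for any matrices $\Sigma_j$. Hence $\Sigma_j^p=1$ and $\Sigma_j^{q_j}=\Sigma_j$. Therefore
\[
R/(p,I^2)=B/I^2B.
\]
In the same way $f_v$ divides $Y^{d_v}=(1+Y)^{d_v}-1$ over $A=\Lambda/(p,I^2)$. By Lemma \ref{flat}(a), $L/(p,I^2)L$ is flat over $A$.

At a regular prime $y$, the ring $B_y$ is regular. The $e_i$ form a regular sequence in it, because $\mathcal N$ has codimension $r$ in $\mathcal C$. By Lemma \ref{lifting}, $(L_1)_y$ has finite projective dimension over $(R_1)_y$. By Lemma \ref{flat}(b) and the Auslander--Buchsbaum formula, it is free.

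The non-regular primes have height at least $3$ in the Cohen--Macaulay local ring $R/p$, by Lemma \ref{codim} and flatness over $X_k$. Their complement is connected, by Hartshorne's connectedness theorem. So the rank is constant.
\end{proof}

Call this rank $m$.

\begin{Proposition}\label{constant}
For every minimal prime $\eta$ we have $m_\eta=m$.
\end{Proposition}

\begin{proof}
Choose $\xi\supset\eta$ and use the notation of Lemma \ref{branches}. The prime $\xi$ is regular. Write $m_g$ and $\pi_g$ for the multiplicity and the representation at the generic point of $R'_g$. We show that $m_g=m$ for one $g$, and then that $m_g$ does not depend on $g$.

Since $d_v>n$, we can choose $g$ so that the product of the $g_b$ at each place has distinct roots. Make $W'$ a $\Lambda$-algebra by $f_v\mapsto\prod_{b\text{ at }v}g_b(1+Y)$. By Lemma \ref{flat}(a), $L\otimes_\Lambda W'$ is $\varpi$-torsion-free. Its reduction modulo $\varpi$ is $L_1$, which at $\xi$ is free of rank $m$ over $R_1=(R\otimes_\Lambda W')/\varpi$. By Nakayama's lemma, $L\otimes_\Lambda W'$ is free of rank $m$ over $R\otimes_\Lambda W'$ at $\xi$. This local ring maps to $R'_g$, so $m_g=m$.

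For the second step, take a small compact open $U\subset G_0$ of pro-order prime to $p$, and put $E=\J(M)^U\otimes_RR'$. Jacquet functors for general linear groups preserve admissibility over Noetherian rings in which the residue characteristic is invertible (\cite{Dat}; see also \cite{DHKM}). So $E$ is finite over $R'$. It is flat over $W'[D_0]$ by \eqref{Jflat}.

Assign to each factor $i$ of $G_0$ a piece $\beta(i)$ with the same index $j$, so that each $b$ is used $\dim V_b$ times. Let $E_\beta$ be the localization of $E$ at the maximal ideal of $R'[\phi_1,\dots,\phi_r]$ where $\phi_i\equiv\bar z_{\beta(i)}$. As $R'$ is henselian, $E_\beta$ is a direct summand of $E$. For a character $\chi:D_0\to W'^\times$ put
\[
E_\chi=E_\beta\otimes_{W'[D_0],\chi}W',\qquad g(\chi)_b=\prod_{\beta(i)=b}(Z-\chi(t_i))\in W'[Z].
\]
Every $g$ has the form $g(\chi)$. The module $E_\chi$ is $\varpi$-torsion-free, and $E_\chi/\varpi$ does not depend on $\chi$.

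Suppose a constituent of $\J(\pi_g)$ contributes to $E_\chi$. By Lemma \ref{branches}(c), the character $\theta$ it matches with $i$ comes from the piece $\beta(i)$, and $\Sigma$ acts on $\theta$ by $\chi(t_i)$. So $g=g(\chi)$. It follows that $E_\chi$ is a free module over the discrete valuation ring $R'_{g(\chi)}$. Its rank is the length of $E_\chi/\varpi$, so it is independent of $\chi$.

We compute this rank in a second way. By Lemma \ref{branches}(b), the geometric lemma and \cite[Proposition 9.5]{Zel}, the constituents of $(\pi_g)_{N_P}$ correspond to the ways of distributing the factors $i$ among the segments $(b,\zeta)$, respecting sizes and lengths. So for $g=g(\chi)$, exactly one constituent for each $P$ contributes to $E_\chi$. Changing $\chi$ twists it by a character that is trivial on $U$. The rank is therefore $c\,m_{g(\chi)}$, where $c$ is independent of $\chi$, and $c>0$ for small $U$.
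\end{proof}

\subsection{Proof of Theorem \ref{local}}
Let $y\ni p$ be a regular prime. By Proposition \ref{locfree}, $L_y$ is generated by $m$ elements. By Proposition \ref{constant}, it has rank $m$ at every minimal prime of the reduced ring $R_y$. So it is free. This proves the theorem under \eqref{regular}. If $m=0$, then $L=0$ because $L$ is torsion-free.

Let $m=1$, and suppose $L$ is not free. Let $z$ be minimal among the primes where $L$ is not invertible, and let $y$ be minimal over $z+pR$. Then $y$ is not regular, so Lemma \ref{codim} shows that it has height at least $4$ in $R$. Also $\mathrm{ht}\,y\le\mathrm{ht}\,z+1$. There are two cases. In the first, $\mathrm{ht}\,z\ge4$, and $R_z$ is a complete intersection. In the second, $p\notin z$, $\mathrm{ht}\,z=3$ and $\mathrm{ht}\,y=4$. Then all $l_b\le2$ at $y$ by Lemma \ref{codim}, and $R_z$ is nodal by Lemma \ref{nodes}. In both cases Lemma \ref{parafactorial} makes $L_z$ invertible, a contradiction. \qed

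\section{Global notation and assumptions}\label{notation}

\subsection{The Galois representation}\label{galois}
Let $F$ be a number field, and $S=S_0\amalg T$ a finite set of finite places, with $S_0$ containing those above $p$. For now $T$ is arbitrary. Let $\Gamma_S$ be the Galois group of the maximal extension unramified outside $S$ and the infinite places. Fix
\[
\rhobar:\Gamma_S\to\GL_n(k).
\]
We require $\rhobar$ and all its deformations to have determinant $\epsilon^{-n(n-1)/2}$. As $p\nmid n$, these are the same as $\PGL_n$-valued deformations. We assume the following.
\begin{enumerate}
\item $\rhobar$ is odd: each complex conjugation has trace $0$ or $\pm1$.
\item The image of $\rhobar$ on the Galois group of $F(\zeta_p)$ is enormous \cite[\S 6.2]{ACC}. That is, it is absolutely irreducible, it has no nontrivial $p$-group quotient, its $H^0$ and $H^1$ on $\ad^0$ vanish, and each simple submodule of $\ad^0$ has a nonzero vector fixed by a regular semisimple element.
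\item At each $v\in S_0$ we are given a deformation condition whose framed ring $R_v$ is a power series ring over $W$. The number of variables is $n^2-1$, increased by $[F_v:\Q_p]\,n(n-1)/2$ if $v\mid p$.
\end{enumerate}
Examples of (3) are the Fontaine--Laffaille and minimally ramified conditions, and the ordinary condition when no ratio of two of the residual characters is trivial or cyclotomic \cite[\S 2.4]{CHT}. Another is the unrestricted condition at $v\nmid p$ when $H^2(F_v,\ad^0\rhobar)=0$, which covers the ramified primes allowed in \cite[\S 10]{GV}. For $v\in T$, let $R_v$ be the unrestricted framed ring.

\subsection{Arithmetic manifolds}
Let $\G=\PGL_n$ over $F$, and let $K_\infty$ be a maximal compact subgroup of $\G(F\otimes\mathbb R)$. We regard $Y(K)=\G(F)\backslash\G(\mathbb A)/K_\infty K$ as an orbifold. Put $\delta=\mathrm{rank}\,\G(F\otimes\mathbb R)-\mathrm{rank}\,K_\infty$, and define $q_0$ by $2q_0+\delta=\dim Y(K)$.

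Fix a level $K^T$ away from $T$, hyperspecial outside $S$. Let $\m$ be the maximal ideal attached to $\rhobar$ in the spherical Hecke algebra outside $S$, normalized compatibly with $\rec$. In the ordinary case we include the $U$-operators at $p$. For a compact open $U\subset G_T=\prod_{v\in T}\G(F_v)$, put
\[
C(U)=C_*(Y(UK^T),W)_\m .
\]
Localization is by an idempotent in the derived category, as in \cite[\S 13.3]{GV}.\footnote{For an orbifold the complex may be unbounded. Its endomorphism ring is still profinite, and we take the idempotent in the closure of the Hecke algebra.} For a Whittaker type $\psi$, let $C^\psi$ be the $\psi$-eigensummand of $C(\ker\psi)$. It computes homology with coefficients in a local system of rank one.

A \emph{Taylor--Wiles datum of level $N\ge1$} is a finite set $Q$ of places $w\notin S$, with $q_w\equiv1\pmod{p^N}$, at which $\rhobar(\mathrm{Frob}_w)$ has distinct eigenvalues in $k$, together with orderings of those eigenvalues. As in \cite[\S 13]{GV} it determines:
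\begin{itemize}
\item[-] the maximal $p$-quotient $\Delta_Q$ of the diagonal torus of $\G$ over the residue fields at $Q$, a group of rank $(n-1)\#Q$;
\item[-] the usual deformation ring $R_Q$ of level $S\cup Q$, with the given conditions at $S_0$, which is a $W[\Delta_Q]$-algebra;
\item[-] a complex $C_Q(U)$ of $W[\Delta_Q]$-modules. It consists of the chains on the $\Delta_Q$-cover of the space with Iwahori level at $Q$, localized at $\m$ and at the eigenvalues of the $U$-operators at $Q$ given by the orderings.
\end{itemize}

\subsection{The conjecture}
For a finite quotient ring $A$ of $W[\Delta_Q]$, put
\[
\mathcal H_{Q,A}=\varinjlim_UH_{q_0}\big(C_Q(U)\dotimes_{W[\Delta_Q]}A\big),
\]
the limit under transfer over groups $U$ of pro-order prime to $p$. This is a smooth representation of $G_T$, whose $U$-invariants are the $U$th term.

\begin{Conjecture}\label{conj}
The following hold for all compact open $U\subset G_T$, all $Q$ (possibly empty), and all $A$.
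\begin{itemize}
\item[(a)] $H_i(C(U)\dotimes_Wk)=0$ unless $q_0\le i\le q_0+\delta$.
\item[(b)] There is a continuous $W[\Delta_Q]$-algebra map from $R_Q$ to the Hecke algebra of $C_Q(U)$, formed in the derived category of $W[\Delta_Q]$-modules. It sends characteristic polynomials of Frobenius outside $S\cup Q$ to Hecke polynomials.
\item[(c)] For $v\in T$, each of the following elements acts nilpotently, with exponent independent of $Q$ and $A$:
\begin{itemize}
\item[(c1)] on $\mathcal H_{Q,A}$, the element $\mathrm{tr}\,\rho^{\mathrm{univ}}(\gamma)-z_\gamma$, where $\gamma$ lies in the Weil group of $F_v$, and $z_\gamma$ is the element $\pi\mapsto\mathrm{tr}\,\rec(\pi)(\gamma)$ of the Bernstein centre;
\item[(c2)] on the coinvariants $(\mathcal H_{Q,A}\otimes\sigma)_{\G(\mathcal O_v)}$, where $\sigma$ is a smooth representation of $\G(\mathcal O_v)$ finite free over $W$, any element of $R_v$ that vanishes on all components $\eta$ with $(\pi_\eta\otimes\sigma)_{\G(\mathcal O_v)}\ne0$.
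\end{itemize}
\end{itemize}
\end{Conjecture}

Parts (a) and (b) are the conjectures of Calegari and Geraghty \cite{CG}; their analogues are assumed in \cite[Conjecture 6.1, \S 13.1, \S 13.5]{GV}. Part (c) is local--global compatibility at $T$. Its semisimple half (c1) makes sense because $z_\gamma$ is integral \cite{HM}. Hevesi \cite{Hev} has proved a statement of this form for $\GL_n$ over many CM fields. Part (c2) is the usual bound on monodromy. For trivial $\sigma$ it says that classes of hyperspecial level have unramified Galois representations.

\section{Patching}\label{patching}

Assume parts (a) and (b) of Conjecture \ref{conj}. The ring $R_Q$ is generated by traces of Frobenius elements, so its action commutes with every Hecke-equivariant map below.

\subsection{Taylor--Wiles systems}
Call $Q$ \emph{allowable} if
\[
H^1(\Gamma_S,\ad^0\rhobar(1))\longrightarrow\bigoplus_{w\in Q}H^1(F_w,\ad^0\rhobar(1))
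\]
is injective. Allowable data of any fixed large size exist at every level, and avoid any given finite set of places. This is the usual Chebotarev argument \cite[\S 6.2]{ACC}. It works even if $\zeta_p\in F$, since we use only $\ad^0$: by assumption (2) and inflation--restriction, the Galois group of $F(\rhobar,\zeta_{p^N})/F$ has no $H^1$ on $\ad^0\rhobar(1)$.

Put $s=(n-1)\#Q$. Framing at $S$ replaces $R_Q$ by $R_Q[[z]]$, with $n^2\#S-1$ variables $z$. For allowable $Q$, Poitou--Tate duality presents this ring as a quotient of
\[
R=\Big(\widehat{\bigotimes}_{v\in S}R_v\Big)[[x_1,\dots,x_h]],\qquad h=s+\#S-1-\sum_{v\mid\infty}\dim H^0(F_v,\ad^0\rhobar).
\]
By oddness the last sum is $[F:\Q]\,n(n-1)/2+\delta$. Hence
\begin{equation}\label{dimR}
\dim R=1+s-\delta+(n^2\#S-1).
\end{equation}
We also use the standard fact that projection induces
\begin{equation}\label{descent}
C_Q(U)\dotimes_{W[\Delta_Q]}W\xrightarrow{\ \sim\ }C(U).
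\end{equation}
See \cite[Lemma 6.25]{KT} and \cite[\S 13.6]{GV}. The proof takes place in the Iwahori--Hecke algebra at $Q$, and applies to any $U$.

A \emph{Taylor--Wiles system} is a family $(Q_\nu)$ of allowable data of constant size, with an ultrafilter $\cU$ on the index set along which the level tends to infinity. Fix one, and write $\prod_\cU$ for the ultraproduct. Put
\[
R_\infty=\varprojlim_a\prod\nolimits_\cU R_{Q_\nu}/\m_{R_{Q_\nu}}^a ,
\]
and define $S_\infty$ in the same way from the rings $W[\Delta_{Q_\nu}]$. Then $S_\infty$ is a power series ring over $W$ in $s$ variables. Each Artinian quotient $S_\infty/\mathfrak a$ is a quotient of $W[\Delta_{Q_\nu}]$ for $\cU$-almost all $\nu$. We have maps $S_\infty\to R_\infty$ and $R\twoheadrightarrow R_\infty[[z]]$. By \eqref{dimR},
\begin{equation}\label{dimRinf}
\dim R_\infty\le1+s-\delta.
\end{equation}

\subsection{The patched representation}
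By \eqref{descent} and part (a) of the conjecture, a minimal free model of $C_{Q_\nu}(U)$ lies in degrees $[q_0,q_0+\delta]$, with ranks independent of $\nu$. Using these models, put
\[
C_\infty(U)=\varprojlim_{\mathfrak a}\prod\nolimits_\cU C_{Q_\nu}(U)\otimes S_\infty/\mathfrak a .
\]
This is a finite free complex over $S_\infty$ in the same degrees, and $C_\infty(U)\otimes_{S_\infty}W\simeq C(U)$. Homology commutes with both operations in the definition, because the terms are finite of bounded size. So the action of $S_\infty$ on homology factors through $R_\infty$. By \eqref{dimRinf}, the support of the homology has codimension at least $\delta$.

By \cite[Lemma 6.2]{CG}, the homology is then a single module $M(U)$, in degree $q_0$. If it is nonzero, its depth is $1+s-\delta$. Thus
\begin{equation}\label{unpatch}
C(U)\simeq M(U)\dotimes_{S_\infty}W\,[q_0].
\end{equation}
Hecke operators at $T$ patch to $R_\infty$-linear maps between the $M(U)$, compatibly with \eqref{unpatch}. Letting $U$ run over groups of pro-order prime to $p$, we obtain a smooth $R[G_T]$-module
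\[
M=\varinjlim_UM(U)\otimes_{R_\infty}R_\infty[[z]],
\]
whose $U$-invariants are the $U$th term.

\begin{Proposition}\label{isfamily}
Suppose that $q_v\equiv1\pmod p$ for all $v\in T$, and assume Conjecture \ref{conj}(c). Then $M$ is a Cohen--Macaulay family for $\PGL_n$.
\end{Proposition}

\begin{proof}
By assumption (3), $R$ is a power series ring over $\widehat\bigotimes_{v\in T}R_v$. Property (a) of Definition \ref{family} follows from the depth of $M(U)$ and \eqref{dimR}.

For (b), let $U$ be a small principal congruence subgroup, and write $D$ also for its image in $G_T$. Deck transformations make $C_{Q_\nu}(U)$ a complex over $W[D\times\Delta_{Q_\nu}]$. Its derived tensor product with $k$ is $C(UD)\dotimes_Wk$, by \eqref{descent}. So its minimal model over this larger ring again has bounded degrees and ranks. Patching these models gives a finite free resolution of $M(U)$ over $S_\infty[D]$. Thus $M^U$ has finite flat dimension over $W[D]$. It is $p$-torsion-free by (a), so it is flat by Lemma \ref{groupflat}. Now pass to the limit over $U$.

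For (c), the uniform exponents in (c1) and (c2) allow both statements to pass to $M$. Let $\pi$ be an irreducible subquotient of $M\otimes\Omega_\eta$, and fix $v\in T$. By (c1), $\pi_v$ and $\pi_{\eta,v}$ have the same cuspidal support. By the theory of Schneider and Zink \cite[Theorem 3.7]{Sho}, $\pi_v$ contains an irreducible representation $\sigma_0$ of $\GL_n(\mathcal O_v)$ that occurs only in irreducible representations whose monodromy is bounded by that of $\pi_v$.

Apply (c2) to a lattice in the dual of $\sigma_0$, viewed as a $W$-module. It shows that $\pi_{\eta,v}$ contains a Galois conjugate of $\sigma_0$. So the monodromy operator of $\pi_{\eta,v}$ has rank at most that of $\pi_v$. But the segments of $\pi_{\eta,v}$ lie on distinct cuspidal lines, by Lemma \ref{branches}(b). Any other multisegment with the same support is obtained by cutting them, and has monodromy of smaller rank. Hence $\pi_v\cong\pi_{\eta,v}$.
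\end{proof}

\section{Identification of $\cR_S$, and the main theorem}\label{identification}

Let $\cF_Q$ be the derived deformation functor of level $S\cup Q$, with the given conditions at $S_0$ and none elsewhere. It is a functor on Artinian simplicial rings, which we take to be Kan-valued. Let $\cG_Q$ be the functor represented by $W[\Delta_Q]$, pointed by the augmentation. We need three facts from \cite[\S\S 7--9]{GV}; see \cite[\S 3]{Cai} for number fields and general smooth conditions. None of them uses a hypothesis at $T$.
\begin{itemize}
\item[-] $\cF_Q$ is pro-representable, by a ring whose $\pi_0$ is $R_Q$. Write $\cR_S$ for this ring when $Q=\emptyset$.
\item[-] The tangent cohomology $\mathfrak t^i\cR_S$ is the $H^{i+1}$ of $\ad^0\rhobar$ with local conditions at $S_0$. By Poitou--Tate duality and (1)--(3), it vanishes for $i\ne0,1$, and $\dim\mathfrak t^0-\dim\mathfrak t^1=-\delta$.
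\item[-] Up to natural weak equivalence there is a fibre sequence $\cF_\emptyset\to\cF_Q\to\cG_Q$, built one place of $Q$ at a time \cite[\S 8.1]{GV}.
\end{itemize}

The following extends the comparison in \cite[Theorem 14.1]{GV} to singular $R_\infty$.

\begin{Proposition}\label{derived}
A Taylor--Wiles system determines an equivalence $\cR_S\simeq R_\infty\dotimes_{S_\infty}W$. In particular $\pi_*\cR_S\cong\Tor_*^{S_\infty}(R_\infty,W)$.
\end{Proposition}

\begin{proof}
Let $\cF_\cU$ and $\cG_\cU$ be the objectwise ultraproducts of the $\cF_{Q_\nu}$ and the $\cG_{Q_\nu}$. An ultraproduct is a filtered colimit of products, so it commutes with homotopy pullbacks and homotopy groups. Both functors are therefore formally cohesive. The fibre of $\cF_\cU\to\cG_\cU$ is the ultrapower of $\cF_\emptyset$. The diagonal map from $\cF_\emptyset$ to this fibre is an equivalence, because the tangent cohomology is finite.

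Let $\cG_\infty$ be the functor represented by the discrete ring $S_\infty$. The maps $W[\Delta_{Q_\nu}]\to S_\infty/\mathfrak a$ define a pointed map $\cG_\infty\to\cG_\cU$, which is an equivalence on discrete rings. Put $\cF_\infty=\cF_\cU\times^h_{\cG_\cU}\cG_\infty$. We get a fibre sequence
\begin{equation}\label{fibre}
\cF_\emptyset\longrightarrow\cF_\infty\longrightarrow\cG_\infty .
\end{equation}
So the tangent cohomology of $\cF_\infty$ lies in degrees $0$ and $1$, and its dimensions satisfy $b_0-b_1=s-\delta$. By Lurie's criterion \cite[\S 4.6]{GV}, $\cF_\infty$ is pro-represented by some $\cR_\infty$. Evaluating on discrete rings gives $\pi_0\cR_\infty=R_\infty$.

Now $\mathfrak t^0R_\infty=\mathfrak t^0\cR_\infty$, and $\mathfrak t^1R_\infty$ injects into $\mathfrak t^1\cR_\infty$ \cite[\S 7.2]{GV}. So a minimal presentation of $R_\infty$ over $W$ has $b_0$ generators and at most $b_1$ relations. By \eqref{dimRinf}, the relations form a regular sequence of length exactly $b_1$. By \cite[Lemma 7.5]{GV}, $\cR_\infty$ is homotopy discrete. Thus \eqref{fibre} gives the equivalence. The homotopy groups are computed as in \cite[\S 12.1]{GV}.
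\end{proof}

By an action of $\cR_S$ on a complex, we mean a module structure over the simplicial ring $R_\infty\dotimes_{S_\infty}W$ on a quasi-isomorphic complex.

\begin{theorem}\label{main}
Keep the assumptions of \S\ref{galois}, and assume Conjecture \ref{conj}(a) and (b).
\begin{itemize}
\item[(i)] For every compact open $U\subset G_T$, the ring $\cR_S$ acts on $C(U)$. The induced action of $\pi_*\cR_S$ on homology extends that of $\pi_0\cR_S$, commutes with the Hecke operators at $T$, and is independent of the Taylor--Wiles system.
\item[(ii)] Suppose also that $q_v\equiv1\pmod p$ for all $v\in T$, and assume Conjecture \ref{conj}(c). Let $\psi$ be a Whittaker type. Suppose there is a cuspidal automorphic representation $\Pi$ of $\G(\mathbb A)$, cohomological for trivial coefficients, such that $\big((\Pi^{T,\infty})^{K^T}\big)_\m$ is one-dimensional. Then
\[
C^\psi\simeq\cR_S[q_0]
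\]
as $\cR_S$-modules. In particular $H_*(C^\psi)$ is free of rank one over $\pi_*\cR_S$, and $\pi_0\cR_S$ is the Hecke algebra of $H_{q_0}(C^\psi)$.
\item[(iii)] In (ii), replace the existence of $\Pi$ by condition \eqref{regular}. Then $C^\psi$ is a finite direct sum of copies of $\cR_S[q_0]$.
\end{itemize}
\end{theorem}

Part (iii) applies even when the localized homology is entirely torsion.

\begin{proof}
By \eqref{unpatch} and Proposition \ref{derived}, the $R_\infty$-module structure on $M(U)$ gives the action, and it has the first two properties in (i). Independence is proved in \S\ref{choices}.

In (ii) and (iii), Theorem \ref{local} applies to $M$, by Proposition \ref{isfamily}. Put $L=M^\psi$. Then $H_{q_0}(C^\psi)$ is the quotient of $L$ by the augmentation ideal of $S_\infty[[z]]$.

In case (ii), $\Pi$ contributes to $H_{q_0}(C(U))$ for small $U$, and so defines a point $R\to\pi_0\cR_S\to\overline\Q_p$. For $v\in T$, the representation $\Pi_v$ is generic. By (c1), its semisimplified parameter is that of a lift of $\rhobar_v$. So $\psi$ occurs once in $\Pi_T$. By Franke's theorem \cite{Fra} and the multiplicity one theorems for $\GL_n$, the Hecke eigenvalues of $\Pi$ occur in characteristic zero homology only through one copy of $\Pi$. The $(\mathfrak g,K_\infty)$-cohomology of $\Pi_\infty$ is one-dimensional in degree $q_0$; here it matters that $K_\infty$ is the full maximal compact subgroup. Hence the fibre of $L$ at our point is one-dimensional. By semicontinuity $m\le1$, and Theorem \ref{local} shows that $L$ is free. As $L\ne0$, its rank is one. In case (iii), Theorem \ref{local} gives freeness directly.

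If $L=0$ there is nothing more to prove. Otherwise $R\to R_\infty[[z]]$ is an isomorphism, because the action of $R$ on $L$ factors through it. So the $\psi$-summand of $M(\ker\psi)$ is free over $R_\infty$, of the same rank as $L$. Apply $\dotimes_{S_\infty}W$.
\end{proof}

\section{Independence of choices. Conclusions}\label{independence}

\subsection{Comparing two Taylor--Wiles systems}\label{choices}
We finish the proof of Theorem \ref{main}(i). The action on homology is the natural product
\begin{equation}\label{product}
\Tor_*^{S_\infty}(R_\infty,W)\otimes\Tor_*^{S_\infty}(M(U),W)\longrightarrow\Tor_*^{S_\infty}(M(U),W),
\end{equation}
transported by \eqref{fibre} and \eqref{unpatch}.

First pull a system back along a map of index sets that carries one ultrafilter to the other. This does not change ultraproducts of finite sets of bounded size. So it does not change $S_\infty$, $R_\infty$, $C_\infty(U)$ or the sequence \eqref{fibre}, and the action is the same.

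Next let $(Q_\nu)$ and $(Q'_\nu)$ have the same index set and ultrafilter, with $Q_\nu\subset Q'_\nu$. The fibre sequences for $Q_\nu$ map to those for $Q'_\nu$, by the identity on $\cF_\emptyset$. In the limit we get a map between the sequences \eqref{fibre}. It corresponds to compatible maps of discrete rings $S'_\infty\to S_\infty$ and $R'_\infty\to R_\infty$. The induced map on $\Tor$-algebras is therefore the identity of $\pi_*\cR_S$.

Likewise, the projections $C_{Q'_\nu}(U)\to C_{Q_\nu}(U)$ commute with the projections to $C(U)$. They patch to a map of free resolutions, lying over an $R'_\infty$-linear map $M'(U)\to M(U)$. The induced map on $\Tor$ is the identity of $H_*(C(U))$. Since \eqref{product} is natural, the two actions agree.

Finally, take any two systems $Q$ and $Q'$. Pull both back to the product of their index sets, with an ultrafilter lying over the two given ones. Choose a third system $Q''$ that is termwise disjoint from both. The previous case applies to each inclusion in
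\[
Q\subset Q\amalg Q''\supset Q''\subset Q'\amalg Q''\supset Q'.
\]
This completes the proof. \qed

\subsection{What remains}\label{limits}
We expect Theorem \ref{main}(ii) to hold with no congruence condition on $T$, but we have not proved this. It cannot follow from the properties in Definition \ref{family} alone.

To see why, take $n=2$, $q_v^2\not\equiv1\pmod p$ and $\rhobar_v=1\oplus\bar\epsilon^{-1}$. Then $D$ is trivial, and $R_v$ is a power series ring over $W[[a,b]]/(ab)$, with an unramified component and a Steinberg component. The Steinberg representation, with coefficients in the coordinate ring of the second component, satisfies (a)--(c). Its multiplicities on the two components are $0$ and $1$. To exclude such a family one must prove level lowering for torsion classes at $v$, and that needs a further global input. When $q_v\equiv1$, this input is provided by the diamond operators, through Proposition \ref{constant}.

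\end{document}
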